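# The Gorenstein property of braided Hopf algebras of subexponential growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a connected graded braided Hopf algebra of subexponential growth over an arbitrary field. We show that if $\operatorname{Ext}^i_R(\Bbbk,R)\neq0$ for some $i$, then $R$ and all its graded left coideal subalgebras are finitely generated and AS-Gorenstein, with Gelfand–Kirillov dimension equal to injective dimension. We assume no Noetherian condition, no PBW basis and no restriction on the braiding. When $R$ has finite global dimension, all these subalgebras are twisted Calabi–Yau. As an application, we obtain the twisted Calabi–Yau property of liftings and their cleft objects.

## Introduction

Throughout, $\Bbbk$ is an arbitrary field. Let $K$ be a Hopf algebra with bijective antipode. A *connected graded braided Hopf algebra* is a graded Hopf algebra $R=\bigoplus_{i\ge0}R_i$ in ${}^K_K\mathcal{YD}$ with $R_0=\Bbbk$ and all $R_i$ finite dimensional. Nichols algebras of finite dimensional Yetter–Drinfeld modules are the basic examples. We say that $R$ has *subexponential growth* if $\sum_i(\dim R_i)t^i$ converges for $0<t<1$.

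Yu, Van Oystaeyen and Zhang [20] proved that the twisted Calabi–Yau (CY) property passes to cleft objects, and applied this to the pointed Hopf algebras $U(\mathcal D,\lambda)$. Their transfer theorems have been extended to Galois objects, smash products and Hopf–Galois extensions [19, 10, 23]. These results all start from an algebra already known to satisfy duality.

The underlying problem is why Hopf algebras satisfy duality in the first place. Brown and Goodearl asked whether every Noetherian Hopf algebra is AS-Gorenstein; see [1]. The corresponding problem for coideal subalgebras, or quantum homogeneous spaces, was studied in [9, 12, 2].

The known positive answers rest on structure theory:

- polynomial identities are used in [18], and in [4] for braided Hopf algebras;
- commutative associated graded algebras or PBW bases are used in [2, 3, 22], in characteristic zero;
- cocommutativity is used by Félix, Halperin and Thomas [5, 6].

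The last of these is closest to our work. It shows that a connected graded cocommutative Hopf algebra of polynomial growth with $\operatorname{Ext}^*_R(\Bbbk,R)\ne0$ is finitely generated, nilpotent and Gorenstein. The proof uses normal Hopf subalgebras, of which a braided Hopf algebra may have very few.

Our main result needs none of this structure (see Theorem 2.9).

**Theorem 0.1.** *Let $R$ be a connected graded braided Hopf algebra of subexponential growth with $\operatorname{Ext}^i_R(\Bbbk,R)\ne0$ for some $i$. Let $B$ be a graded left coideal subalgebra of $R$, for instance $B=R$. Then $B$ is finitely generated and AS-Gorenstein. If $n$ is its injective dimension, then*
$$\dim(B_0\oplus\cdots\oplus B_L)\sim\kappa L^n\qquad(L\to\infty)$$
*for some $\kappa>0$. In particular, $\operatorname{GKdim}B=n$.*

We derive two applications. The first concerns the twisted CY property (see Theorems 3.1 and 3.2).

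**Theorem 0.2.** *Suppose that $R$ has subexponential growth and finite global dimension. Then every graded left coideal subalgebra $B$ of $R$ is twisted CY of dimension $\operatorname{GKdim}B$. If $K$ is twisted CY, then so are all liftings of $R\#K$ and all their cleft objects.*

The second reduces the Brown–Goodearl question, for $R$ and all its homogeneous spaces, to one nonvanishing statement (see Theorem 3.3).

**Theorem 0.3.** *For Noetherian $R$, the following are equivalent:*

1. *$\operatorname{Ext}^*_R(\Bbbk,R)\neq0$;*
2. *$\operatorname{GKdim}R<\infty$;*
3. *$R$ has finite injective dimension on both sides;*
4. *every graded left coideal subalgebra of $R$ is AS-Gorenstein, Auslander–Gorenstein and Cohen–Macaulay.*

We do not settle the Brown–Goodearl question itself. Even in the graded case, we do not prove that the Noetherian property implies (1). Nor do we prove that the algebras in Theorem 0.1 are Noetherian.

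The method is as follows. Tensoring $j$ exact sequences $0\to R_{>m}\to R\to R/R_{>m}\to0$ turns one class in $\operatorname{Ext}^j$ into a large family of module homomorphisms. We bound the size of this family in two ways and average over the truncation degrees. One of the resulting inequalities is asymptotically sharp, and this forces the homological integral to be one dimensional.

Using tensor products to compute syzygies is standard for Hopf algebras. Comparing depth with growth goes back to [5, 6]. Lemma 2.4 is similar in spirit to an estimate of Zhao and Zhou [21] for Noetherian Hopf algebras. Examples showing that the hypotheses are needed appear in Section 4.

## 1. Preliminaries

Except in Section 1.4 and Theorem 3.2, modules are graded, and $\operatorname{Hom}$, $\operatorname{Ext}$ and injective dimension are taken in the graded sense. Modules are left modules unless stated otherwise.

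### 1.1. Graded vector spaces

We write $V^*$ for the graded dual of $V$, and $V(s)_i=V_{i+s}$. If $V$ is locally finite and bounded below, put
$$h_V(t)=\sum_i(\dim V_i)t^i,\qquad f_V(L)=\dim V_{\le L},\qquad f^{[j]}_V(L)=\sum_{i\le L}\binom{L-i+j}{j}\dim V_i .$$
For $L\geq 0$ we have
$$\binom{L+j}{j}f_V(L)\le f_V^{[j]}(2L),\qquad\text{and}\qquad f_V^{[j]}(L)\le\binom{L+j}{j}f_V(L)\ \text{ if }V_{<0}=0.\tag{1}$$
The notation $f\asymp g$ means that $f/g$ lies between two positive constants for large $L$.

### 1.2. Coideal subalgebras

Let $A=R\#K$ be the bosonization. It is a graded Hopf algebra with $A_0=K$ and bijective antipode $S$, and $\Delta(R)\subseteq A\otimes R$. Sweedler's notation always refers to $A$.

**Definition 1.1.** A *graded left coideal subalgebra* of $R$ is a graded subalgebra $B\subseteq R$ with $\Delta(B)\subseteq A\otimes B$.

The algebra $R$ consists of the coinvariants of the projection $A\to K$. The same description in $A^{op}$ shows that $B^{op}\subseteq R^{op}$ is again a pair of this kind. So each statement about left modules has a version for right modules.

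We regard $R$ as the $A$-module $A\otimes_K\Bbbk$. Thus $R$ acts by left multiplication, and each $R_{>m}$ is an $A$-submodule. For an $A$-module $X$ and a $B$-module $M$, the space $X\otimes M$ is a $B$-module via
$$b(x\otimes u)=b_1x\otimes b_2u.$$

If $X$ is finite dimensional, let $X^\vee$ and ${}^\vee X$ denote $X^*$ with the actions defined by $S$ and $S^{-1}$ respectively. Evaluation $X^\vee\otimes X\to\Bbbk$ is $A$-linear, and $X\otimes-$ is left adjoint to ${}^\vee X\otimes-$ on $B$-modules.

**Lemma 1.2.** *Let $B$ be a graded left coideal subalgebra of $R$.*

1. *For every $A$-module $X$, the $B$-module $X\otimes B$ is free on $X\otimes1$.*
2. *If $\dim X<\infty$, then $\operatorname{Hom}_B(X\otimes M,B)\cong X^*\otimes\operatorname{Hom}_B(M,B)$ as graded vector spaces, naturally in $M$.*
3. *If $B'\subseteq B$ is another graded left coideal subalgebra, then $B$ is free over $B'$ on both sides.*
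4. *For every bounded below $B$-module $M$, the $B$-module $R\otimes M$ is free.*

*Proof.* (1) The map $B\otimes X\to X\otimes B$, $b\otimes x\mapsto b_1x\otimes b_2$, has inverse $x\otimes b\mapsto b_2\otimes S^{-1}(b_1)x$.

(2) The left side is $\operatorname{Hom}_B(M,{}^\vee X\otimes B)$. Apply (1) to ${}^\vee X$.

(3) Put $\bar B=B/B'_{>0}B$, and let homogeneous elements $c_i$ lift a basis of $\bar B$. They generate $B$ as a left $B'$-module. Define
$$\theta:B\to R\otimes\bar B,\qquad \theta(b)=b_1\cdot1\otimes\overline{b_2}.$$
This map is $B'$-linear, where $B'$ acts by multiplication on the first factor. Moreover,
$$\theta(c_i)\in1\otimes\bar c_i+R\otimes\bar B_{<\deg c_i}.$$
Suppose $\sum b_i'c_i=0$ is a nontrivial relation. Apply $\theta$ and take the component whose second factor has the largest degree occurring. We get a nontrivial relation $\sum b_i'\otimes\bar c_i=0$, which is impossible. Right freeness follows by passing to opposite algebras.

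(4) The filtration $R\otimes M_{\ge i}$ is finite in each degree. Its factors are direct sums of shifts of ${}_BR$, which is free by (3). $\square$

### 1.3. AS-Gorenstein algebras

A connected graded algebra $B$ is *AS-Gorenstein of dimension $n$* if, on both sides, it has injective dimension $n$ and $\operatorname{Ext}^i_B(\Bbbk,B)$ is one dimensional for $i=n$ and zero otherwise. It is *AS-regular* if it also has finite global dimension.

Let $B$ be Noetherian of finite injective dimension. The *grade* of a module $M$ is $j(M)=\min\{i:\operatorname{Ext}^i_B(M,B)\ne0\}$. The following conditions are imposed on all nonzero finitely generated modules $M$, on both sides:

- $B$ is *Auslander–Gorenstein* if every nonzero submodule of $\operatorname{Ext}^i_B(M,B)$ has grade at least $i$;
- $B$ is *Cohen–Macaulay* if $j(M)+\operatorname{GKdim}M=\operatorname{GKdim}B$.

For any locally finite $B$, tensor–Hom adjunction gives
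$$\operatorname{Ext}^i_B(M,B)\cong\operatorname{Tor}_i^B(B^*,M)^*.\tag{2}$$

### 1.4. Calabi–Yau algebras

An algebra $\Lambda$ is *twisted CY of dimension $n$* if it is homologically smooth and $\operatorname{Ext}^i_{\Lambda^e}(\Lambda,\Lambda^e)$ is zero for $i\ne n$ and is $\Lambda^\mu$, for an automorphism $\mu$, when $i=n$. We use the following known results.

**Lemma 1.3.**

1. [13, Lemma 1.2] *A connected graded algebra is twisted CY of dimension $n$ if and only if it is AS-regular of dimension $n$.*
2. [10] *Let $K$ be a twisted CY Hopf algebra of dimension $a$ with bijective antipode. If $R$ is a connected graded $K$-module algebra which is twisted CY of dimension $d$, then $R\#K$ is twisted CY of dimension $a+d$.*
3. [17, §2.1] *A Hopf algebra $H$ with bijective antipode is twisted CY of dimension $n$ if and only if ${}_H\Bbbk$ has a finite resolution by finitely generated projective modules and $\operatorname{Ext}^*_H(\Bbbk,H)$ is one dimensional, concentrated in degree $n$.*
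4. [20, 19] *The cleft objects of a Hopf algebra as in (3) are twisted CY of dimension $n$.*

## 2. The Gorenstein property of coideal subalgebras

In this section $R$ has subexponential growth, $r_i=\dim R_i$, and $B$ is a graded left coideal subalgebra of $R$.

Let $M$ be a locally finite $B$-module with $M_{<0}=0$, and let $P\to M$ be its minimal free resolution. For $c\ge0$, let $P^{(c)}$ be the subcomplex generated by the elements of degree at most $c$. Its terms are finitely generated and free.

Since the terms of $P$ need not be finitely generated, we record where a cohomology class can be detected.

**Definition 2.1.** A graded subspace $\Omega\subseteq\operatorname{Ext}^j_B(M,B)$ is *visible in degree $c$* if the restriction map $\Omega\to H^j\operatorname{Hom}_B(P^{(c)},B)$ is injective.

Such a subspace is locally finite and bounded below.

**Lemma 2.2.** *Every finite dimensional graded subspace of $\operatorname{Ext}^j_B(M,B)$ is visible in all sufficiently large degrees. If $P_{j-1}$ and $P_j$ are finitely generated, the same holds for the whole space.*

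*Proof.* In each internal degree, $\operatorname{Hom}_B(P,B)$ is the inverse limit of the complexes $\operatorname{Hom}_B(P^{(c)},B)$. These have finite dimensional terms in that degree, so cohomology commutes with the limit. The kernels of the restriction maps therefore decrease and have zero intersection. This gives the first assertion. For the second, choose $c$ so that $P^{(c)}$ contains $P_{j-1}$ and $P_j$. $\square$

For $m\ge0$, consider the exact sequence of $A$-modules
$$0\to Z^m\to R(m+1)\to Y^m\to0,\qquad Z^m=R_{>m}(m+1).$$
The module $Z^m$ lies in nonnegative degrees, and $Y^m$ is finite dimensional and lies in negative degrees. Explicitly,
$$\dim (Z^m)_i=r_{m+1+i}\quad(i\ge0),\qquad \dim (Y^m)^*_i=r_{m+1-i}\quad(i\ge1).\tag{3}$$

**Lemma 2.3.** *Let $\Omega\subseteq\operatorname{Ext}^j_B(M,B)$ be visible in degree $c$. For $m_1,\dots,m_j\ge0$, put*
$$Y=Y^{m_1}\otimes\cdots\otimes Y^{m_j},\qquad N=Z^{m_1}\otimes\cdots\otimes Z^{m_j}\otimes M.$$
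*There is a graded subspace $\Phi\subseteq\operatorname{Hom}_B(N,B)$, isomorphic to $Y^*\otimes\Omega$, such that no nonzero element of $\Phi$ vanishes on $N_{\le c}$.*

*Proof.* For $j=0$, take $\Phi=\Omega$. For $j\ge1$, splicing gives an exact sequence
$$0\to N\to F_{j-1}\to\cdots\to F_0\to Y\otimes M\to0,\tag{4}$$
where
$$F_{s-1}=Z^{m_1}\otimes\cdots\otimes Z^{m_{s-1}}\otimes R(m_s+1)\otimes Y^{m_{s+1}}\otimes\cdots\otimes Y^{m_j}\otimes M .$$
These modules are free by Lemma 1.2(4) and (1).

The complex $Y\otimes P$ is a free resolution of $Y\otimes M$. Choose a degree zero chain map $\alpha$ from it to (4), lifting the identity. Since the $F_i$ are free, the map
$$\operatorname{Hom}_B(N,B)\to H^j\operatorname{Hom}_B(Y\otimes P,B),\qquad\varphi\mapsto[\varphi\alpha_j],$$
is surjective. By Lemma 1.2(2), its target is $Y^*\otimes\operatorname{Ext}^j_B(M,B)$. Choose a graded subspace $\Phi$ mapping isomorphically onto $Y^*\otimes\Omega$.

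By Lemma 1.2(1), the module $Y\otimes P_j^{(c)}$ is generated in degrees at most $c$. So if $\varphi\in\Phi$ vanishes on $N_{\le c}$, then $\varphi\alpha_j$ vanishes on $Y\otimes P^{(c)}_j$. By the naturality in Lemma 1.2(2), its class maps to zero in $Y^*\otimes H^j\operatorname{Hom}_B(P^{(c)},B)$. Visibility of $\Omega$ gives $\varphi=0$. $\square$

**Lemma 2.4.** *Let $N$ be a locally finite $B$-module with $N_{<0}=0$. Let $\Phi\subseteq\operatorname{Hom}_B(N,B)$ be a graded subspace with no nonzero element vanishing on $N_{\le c}$. For all $e,L\ge0$,*
$$f_\Phi(e)\le f_N(c)\,f_B(e+c),\tag{5}$$
$$f_\Phi(e)\,f_B(L)\le f_R(e+c)\,f_N(L+e+2c).\tag{6}$$

*Proof.* Replace $\Phi$ by $\Phi_{\le e}$. Restriction embeds $\Phi$ in $\operatorname{Hom}_\Bbbk(N_{\le c},B_{\le e+c})$. This proves (5), and shows that $\Phi$ lies in degrees at least $-c$.

Put $X=R/R_{>e+c}$, and let $\{\varphi_i\}$ be a homogeneous basis of $\Phi$. We have $B$-linear maps of degree zero
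$$N\to B\otimes\Phi^*,\quad u\mapsto\sum_i\varphi_i(u)\otimes\varphi_i^*,\qquad\qquad B\to X\otimes B,\quad b\mapsto b(\bar1\otimes1).$$
Here $B\otimes\Phi^*$ is the free module on $\Phi^*$. Together with evaluation, these give a $B$-linear map
$$\psi:X^\vee\otimes N\to X^\vee\otimes B\otimes\Phi^*\to X^\vee\otimes X\otimes B\otimes\Phi^*\to B\otimes\Phi^* .$$

Modulo $B_{>0}\otimes\Phi^*$, the element $\psi(\xi\otimes u)$ is the functional $\varphi\mapsto\xi(\overline{\varphi(u)})$. These functionals span $\Phi^*$, because $\Phi$ restricts injectively to $N_{\le c}$ and $B_{\le e+c}$ embeds in $X$. By the graded Nakayama lemma, $\psi$ is surjective.

Now compare dimensions in degrees at most $L+c$. This part of the target contains $B_{\le L}\otimes\Phi^*$. Since $X^\vee$ lies in degrees at least $-e-c$, this part of the source is contained in $X^\vee\otimes N_{\le L+e+2c}$. This proves (6). $\square$

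The next proposition is the only place where subexponential growth enters directly.

**Proposition 2.5.** *Let $\Omega\subseteq\operatorname{Ext}^j_B(M,B)$ be visible in degree $c$. For all $e,L\ge0$,*
$$f_\Omega^{[j]}(e-j)\le f_M^{[j]}(c)\,f_B(e+c),\tag{7}$$
$$f_\Omega^{[j]}(e-j)\,f_B(L)\le f_R(e+c)\,f_M^{[j]}(L+e+2c).\tag{8}$$

*Proof.* For each tuple $(m_1,\dots,m_j)$, apply Lemma 2.4 to the spaces $N$ and $\Phi$ of Lemma 2.3. Fix $0<t<1$, so that $h_R(t)<\infty$. Multiply (5) and (6) by
$$t^{m_1+\cdots+m_j}\,h_R(t)^{-j}$$
and sum over all tuples. To evaluate the sums, we use (3) and
$$\sum_{m\ge0}t^mr_{m+1-i}=t^{i-1}h_R(t)\quad(i\ge1),\qquad \sum_{m\ge0}t^mr_{m+1+i}\le t^{-i-1}h_R(t)\quad(i\ge0).$$

The weighted sum of the numbers $f_\Phi(e)$ equals
$$\sum_a\dim\Omega_a\sum_{\substack{i_1,\dots,i_j\ge1\\ i_1+\cdots+i_j\le e-a}}t^{\,i_1+\cdots+i_j-j}.$$
This is a finite sum, and it tends to $f_\Omega^{[j]}(e-j)$ as $t\to1$.

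For any $\ell\ge0$, the weighted sum of the numbers $f_N(\ell)$ is at most
$$\sum_a\dim M_a\sum_{\substack{i_1,\dots,i_j\ge0\\ i_1+\cdots+i_j\le \ell-a}}t^{-i_1-\cdots-i_j-j},$$
which tends to $f_M^{[j]}(\ell)$. Letting $t\to1$ proves both inequalities. $\square$

**Corollary 2.6.**

1. *If $\operatorname{Ext}^j_B(M,B)\ne0$, there is a constant $C$ such that, for large $L$,*
$$C^{-1}L^j\le f_B(L)\le C\,L^jf_M(L+C).$$
2. *If $f_B(L)=O(L^d)$, then $B$ has injective dimension at most $d$ on both sides.*
3. *If $\operatorname{Ext}^n_B(\Bbbk,B)\ne0$, then $f_B(L)\asymp L^n$, the module ${}_BB$ has injective dimension $n$, and $\operatorname{Ext}^i_B(\Bbbk,B)=0$ for $i\ne n$.*

*Proof.* (1) Let $\Omega$ be spanned by a nonzero homogeneous class. It is visible in some degree by Lemma 2.2, and $f_\Omega^{[j]}(e-j)\sim e^j/j!$. The lower bound follows from (7). For the upper bound, fix $e$ with $f_\Omega^{[j]}(e-j)\ge1$ and use (8) and (1).

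(2) By part (1), $\operatorname{Ext}^j_B(B/I,B)=0$ for all $j>d$ and all graded left ideals $I$. Apply Baer's criterion, and argue in the same way for $B^{op}$.

(3) Part (1) with $M=\Bbbk$ gives $f_B(L)\asymp L^n$. This determines $n$, and part (2) gives the injective dimension. $\square$

We now use the exact constants in (8).

**Proposition 2.7.** *If $\operatorname{Ext}^d_R(\Bbbk,R)\ne0$, then this space is one dimensional, and $f_R(L)\sim\kappa L^d$ for some $\kappa>0$.*

*Proof.* Let $\kappa^+$ and $\kappa^-$ be the upper and lower limits of $f_R(L)/L^d$. By Corollary 2.6, we have $0<\kappa^-\le\kappa^+<\infty$.

Let $\Omega\ne0$ be a finite dimensional graded subspace of $\operatorname{Ext}^d_R(\Bbbk,R)$. Choose $c$ so that $\Omega$ lies in degrees at most $c$ and is visible in degree $c$. For $e\ge c+d$, inequality (8) with $B=R$ and $M=\Bbbk$ gives
$$\dim\Omega\cdot\binom{e-c}{d}f_R(L)\le f_R(e+c)\binom{L+e+2c+d}{d}.$$
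Divide by $L^d$ and take the upper limit as $L\to\infty$:
$$\dim\Omega\cdot\binom{e-c}{d}\kappa^+\le\frac{f_R(e+c)}{d!}.$$
Now divide by $e^d/d!$ and take the lower limit as $e\to\infty$. We obtain
$$\dim\Omega\cdot\kappa^+\le\kappa^-.$$
Hence $\dim\Omega=1$ and $\kappa^+=\kappa^-$. $\square$

**Lemma 2.8.** *If $\operatorname{Ext}^*_R(\Bbbk,R)\ne0$, then $\operatorname{Ext}^*_B(\Bbbk,B)\ne0$ and $\operatorname{Ext}^*_{B^{op}}(\Bbbk,B)\ne0$.*

*Proof.* By Corollary 2.6, Proposition 2.7 and (2), the complex of left modules $R^*\otimes^L_R\Bbbk$ is a shift of $\Bbbk$. Put $V=\Bbbk\otimes_BR$. Then $V\otimes^L_RR^*\otimes^L_R\Bbbk$ is a shift of $V\otimes_R^L\Bbbk$, which is nonzero. Since ${}_BR$ is free, it follows that
$$\Bbbk\otimes_B^LR^*\cong V\otimes^L_RR^*\ne0 .$$
Since $R_B$ is free and locally finite, ${}_BR^*$ is a direct sum of shifts of $B^*$. Thus $\operatorname{Tor}^B_*(\Bbbk,B^*)\ne0$, which means $\operatorname{Ext}^*_{B^{op}}(\Bbbk,B)\ne0$.

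The case $B=R$ shows that $R^{op}$ satisfies the hypothesis of the lemma. Applying the argument to $B^{op}\subseteq R^{op}$ gives the other assertion. $\square$

**Theorem 2.9.** *Suppose that $\operatorname{Ext}^*_R(\Bbbk,R)\ne0$. Then $B$ is finitely generated and AS-Gorenstein. If $n$ is its injective dimension, then $f_B(L)\sim\kappa_BL^n$ for some $\kappa_B>0$.*

*Proof.* By Lemma 2.8 and Corollary 2.6, there is an integer $n$ with $f_B(L)\asymp L^n$. On both sides, $B$ has injective dimension $n$, and $\operatorname{Ext}^i_B(\Bbbk,B)\ne0$ exactly when $i=n$. By Proposition 2.7, $f_R(L)\sim\kappa L^d$ for some $d$.

*Step 1: $\operatorname{Ext}^n_B(\Bbbk,B)$ is one dimensional.* Write $R\cong B\otimes U$ as a left $B$-module, and put $M=R\otimes_B\Bbbk$. Since $R$ is free on both sides, $h_U=h_M=h_R/h_B$. The inequalities
$$f_R(L)\le f_B(L)f_U(L)\le f_R(2L)$$
give $f_U(L)\asymp L^{d-n}$. Put $g=f_U^{[n]}=f_M^{[n]}$. By (1), $g(L)\asymp L^d$. Hence the upper and lower limits $\rho^+$ and $\rho^-$ of $g/f_R$ are finite and positive.

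Let $\Omega_0\ne0$ be a finite dimensional graded subspace of $\operatorname{Ext}^n_B(\Bbbk,B)$. Choose $c$ so that $\Omega_0$ lies in degrees at most $c$ and is visible in degree $c$. If $P$ is the minimal resolution of ${}_B\Bbbk$, then $R\otimes_BP$ is the minimal resolution of ${}_RM$, and
$$\operatorname{Hom}_R\big((R\otimes_BP)^{(c)},R\big)\cong\operatorname{Hom}_B(P^{(c)},B)\otimes U .$$
So $\Omega_0\otimes U$ is a subspace of $\operatorname{Ext}^n_B(\Bbbk,R)=\operatorname{Ext}^n_R(M,R)$ which is visible in degree $c$. Applying (8) over the algebra $R$ gives
$$\dim\Omega_0\cdot g(e-n-c)\,f_R(L)\le f_R(e+c)\,g(L+e+2c).$$

We have $f_R(L+a)/f_R(L)\to1$ for each fixed $a$. Divide by $f_R(L)$ and take the lower limit in $L$. Then divide by $f_R(e+c)$ and take the upper limit in $e$. This yields
$$\dim\Omega_0\cdot\rho^+\le\rho^-.$$
Thus $\dim\Omega_0=1$ and $\rho^+=\rho^-=:\rho$. The same argument applies on the right, so $B$ is AS-Gorenstein.

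*Step 2: growth.* The generating functions of $g$ and $f_R$ are $h_U(t)/(1-t)^{n+1}$ and $h_R(t)/(1-t)$. Since $g/f_R\to\rho$, their quotient tends to $\rho$ as $t\to1$. Hence $(1-t)^nh_B(t)\to1/\rho$. The Hardy–Littlewood Tauberian theorem for series with nonnegative coefficients [7] gives
$$f_B(L)\sim \frac{L^n}{\rho\,n!}.$$

*Step 3: finite generation.* Let $B^{\langle i\rangle}$ be the subalgebra generated by $B_{\le i}$. It is a graded left coideal subalgebra of $R$. Computing with bar complexes and using (2), we have
$$0\ne\operatorname{Tor}_n^B(B^*,\Bbbk)=\varinjlim_i\operatorname{Tor}_n^{B^{\langle i\rangle}}(B^*,\Bbbk).$$
Choose $i$ for which the term on the right is nonzero, and put $B'=B^{\langle i\rangle}$. By Lemma 1.2(3), we can write $B\cong B'\otimes U'$. Thus $B^*$ is a direct sum of shifts of $B'^*$ as a right $B'$-module.

It follows that $\operatorname{Ext}^n_{B'}(\Bbbk,B')\ne0$, so $f_{B'}(L)\asymp L^n$ by Corollary 2.6. The inequality $f_{B'}(L)f_{U'}(L)\le f_B(2L)$ now shows that $U'$ is finite dimensional. Therefore $B$ is a finite module over the finitely generated algebra $B'$, and so is finitely generated. $\square$

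Applying finite generation to the union of a chain gives the following.

**Corollary 2.10.** *If $\operatorname{Ext}^*_R(\Bbbk,R)\ne0$, then $R$ satisfies the ascending chain condition on graded left coideal subalgebras.*

## 3. Calabi–Yau algebras, cleft objects and Noetherian algebras

### 3.1. The twisted CY property

**Theorem 3.1.** *Let $R$ have subexponential growth and finite global dimension. Then every graded left coideal subalgebra $B$ of $R$ is twisted CY of dimension $\operatorname{GKdim}B$.*

*Proof.* Let $d$ be the global dimension of $R$. The map $\operatorname{Ext}^d_R(\Bbbk,R)\to\operatorname{Ext}^d_R(\Bbbk,\Bbbk)$ is surjective and its target is nonzero. So Theorem 2.9 applies.

By Lemma 1.2(3), a free resolution of ${}_R\Bbbk$ restricts to a free resolution of ${}_B\Bbbk$. Hence $B$ has finite global dimension and is AS-regular. Now use Lemma 1.3(1). $\square$

By a *lifting* of $R\#K$ we mean a Hopf algebra $H$ with an exhaustive Hopf filtration $K=H_0\subseteq H_1\subseteq\cdots$ such that $\operatorname{gr}H\cong R\#K$.

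**Theorem 3.2.** *Let $R$ be as in Theorem 3.1, and let $K$ be twisted CY of dimension $a$. Then every lifting $H$ of $R\#K$, and every cleft object ${}_\sigma H$, is twisted CY of dimension $a+\operatorname{GKdim}R$.*

*Proof.* Put $n=a+\operatorname{GKdim}R$. By Theorem 3.1 and Lemma 1.3(2), the algebra $A=R\#K$ is twisted CY of dimension $n$. So ${}_A\Bbbk$ has a finite resolution by finitely generated graded projective modules. These have the form $A\otimes_KV_i$, where the $V_i$ are finitely generated graded projective $K$-modules.

Lifting the differentials successively gives a filtered resolution of ${}_H\Bbbk$ with terms $H\otimes_KV_i$. Its dual has terms $\operatorname{Hom}_K(V_i,H)$, and carries an exhaustive filtration which is bounded below. The associated graded complex computes $\operatorname{Ext}^*_A(\Bbbk,A)$.

Consequently $\operatorname{Ext}^*_H(\Bbbk,H)$ is one dimensional and concentrated in degree $n$. The antipode of $H$ is bijective, because that of $\operatorname{gr}H$ is. Lemma 1.3(3) and (4) complete the proof. $\square$

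### 3.2. The Noetherian case

**Theorem 3.3.** *If $R$ is Noetherian, the four conditions of Theorem 0.3 are equivalent.*

*Proof.* A locally finite Noetherian graded algebra has subexponential growth [16], so Section 2 applies. Theorem 2.9 gives (1)$\Rightarrow$(2), and Corollary 2.6(2) gives (2)$\Rightarrow$(3). The implication (4)$\Rightarrow$(1) is clear.

(3)$\Rightarrow$(1). Let $P$ be the minimal resolution of ${}_R\Bbbk$, and put $Q^i=\operatorname{Hom}_R(P_i,R)$. Suppose $\operatorname{Ext}_R^*(\Bbbk,R)=0$. Then, for every $s\ge1$, the complex $0\to Q^0\to\cdots\to Q^s$ is a free resolution of a right module $C_s$. Dualizing gives
$$\operatorname{Ext}^s_{R^{op}}(C_s,R)=\operatorname{coker}(P_1\to P_0)=\Bbbk.$$
For large $s$ this contradicts (3).

(1)$\Rightarrow$(4). Let $B$ be a graded left coideal subalgebra. It is Noetherian because $R$ is free over it. By Theorem 2.9 it is AS-Gorenstein, say of dimension $n$, with $f_B(L)\asymp L^n$.

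Let $M\ne0$ be finitely generated. By Lemma 2.2, the whole of $\Omega=\operatorname{Ext}^i_B(M,B)$ is visible in some degree. Inequalities (1) and (7) give $f_\Omega(L)=O(L^{n-i})$. Hence, on both sides,
$$\operatorname{GKdim}\operatorname{Ext}^i_B(M,B)\le n-i.\tag{9}$$

The double Ext spectral sequence [11, Theorem 2.2] gives a finite filtration of $M$ whose factors are subquotients of the modules
$$\operatorname{Ext}^p_{B^{op}}(\operatorname{Ext}^p_B(M,B),B),\qquad p\ge j(M).$$
In particular, $j(M)$ is finite. GK dimension of finitely generated graded modules is computed from Hilbert functions, so it is exact. Thus (9) gives $\operatorname{GKdim}M\le n-j(M)$. Corollary 2.6(1) gives the reverse inequality, so $B$ is Cohen–Macaulay.

Finally, by (9), a nonzero submodule of $\operatorname{Ext}^i_B(M,B)$ has GK dimension at most $n-i$. It therefore has grade at least $i$. $\square$

## 4. Examples

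The first two examples show that neither hypothesis of Theorem 0.1 can be omitted.

**Example 4.1.** Let $\Bbbk$ have characteristic $p$, and let $R$ be the divided power Hopf algebra in one variable. Then $\dim R_i=1$ for all $i$, but
$$R\cong\Bbbk[x_0,x_1,\dots]/(x_0^p,x_1^p,\dots),\qquad\deg x_i=p^i,$$
is not finitely generated. Thus polynomial growth alone is insufficient. By Theorem 2.9, $\operatorname{Ext}^*_R(\Bbbk,R)=0$.

**Example 4.2.** Let $\mathfrak f$ be the free Lie algebra on two generators, and let $R=U(\mathfrak f)$. This algebra has exponential growth and global dimension one. The space $\operatorname{Ext}^1_R(\Bbbk,R)$ is infinite dimensional, and the Hopf subalgebra $U([\mathfrak f,\mathfrak f])$ is not finitely generated.

The comultiplication is also essential.

**Example 4.3.** Rogalski and Sierra [14] constructed a Noetherian Koszul algebra of global dimension and GK dimension $4$ which is not AS-Gorenstein. So Theorems 0.1 and 0.2 have no analogue for arbitrary connected graded algebras.

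The main theorem can also be read as a vanishing theorem.

**Example 4.4.** If the growth of $R$ is subexponential but not polynomially bounded, then $\operatorname{Ext}^i_R(\Bbbk,R)=0$ for all $i$. This applies to the positive part of the quantized enveloping algebra of an affine Kac–Moody algebra at a transcendental parameter, whose Hilbert series is determined by the root multiplicities [8].

Finally, we return to the algebras considered in [20].

**Example 4.5.** For a generic datum of finite Cartan type, $U(\mathcal D,\lambda)$ is a lifting of $R\#\Bbbk\Gamma$, where $\Gamma$ is free abelian of rank $s$. The algebra $R$ has a filtration whose associated graded algebra is a quantum affine space on the $p$ positive root vectors [15]. Hence $R$ has finite global dimension and GK dimension $p$. Theorem 3.2 recovers the twisted CY property, in dimension $p+s$, of $U(\mathcal D,\lambda)$ and its cleft objects. The root vectors serve here only to bound the growth and the global dimension; the duality follows from Theorem 2.9.
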